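\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wth}{\widehat{\theta}}

\begin{document}

\title{\bf Limit Distribution for Trend Filtering\\ of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The trend filter of order $r$ for observations $y_1,\dots,y_n$ is the vector
$\theta$ that minimizes
\[
   \frac12\sum_i (y_i-\theta_i)^2+\lambda\sum_i|\Delta^r\theta_i| .
\]
We find its limit distribution at a point, for every $r$, in the regression
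model with equispaced design. The errors need only have finite variance, and
the regression function need only have a Taylor expansion of order $r$ at
that point. When the last Taylor coefficient is nonzero, the result covers
the whole range $1\ll\lambda\ll n^r$. The limit is described by a stationary
process which solves a least energy problem for integrated Brownian motion.

As applications, we obtain asymptotically exact confidence intervals and the
exact asymptotics of the mean squared error away from the boundary.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:}
Primary: 62G08, 62E20; Secondary: 60G10, 49J40.
\medskip

\noindent\textbf{Key words and phrases:}
trend filtering, total variation penalty, limit distribution, taut string,
integrated Brownian motion, Caccioppoli inequality.

\section{Introduction}

Least squares with a total variation penalty is one of the basic methods for
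estimating a function whose smoothness varies from place to place. Its
discrete form is known as \emph{trend filtering}.

Given observations $y_1,\dots,y_n$, an integer $r\ge1$ and a number
$\lambda>0$, the trend filter of order $r$ is the vector $\wth\in\R^n$ that
minimizes
\begin{equation}\label{TF}
   \frac12\sum_{i=1}^n (y_i-\theta_i)^2
   +\lambda\sum_{i=1}^{n-r}|\Delta^r\theta_i| ,
   \qquad \Delta\theta_i:=\theta_{i+1}-\theta_i .
\end{equation}
It is a discrete spline of degree $r-1$ whose knots are chosen by the data.
For $r=1$ it is called total variation denoising, or fused lasso, and is the
derivative of a taut string \cite{DK}, \cite{MvdG}. The general case was
introduced in \cite{SDN} and \cite{KKBG}. It is the discrete counterpart of
the locally adaptive regression splines of Mammen and van de Geer
\cite{MvdG}.

In the regression model
\begin{equation}\label{model}
   y_i=f(i/n)+\sigma\xi_i,\qquad i=1,\dots,n,
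\end{equation}
the global error of $\wth$ is well understood up to constant or logarithmic
factors. Tibshirani \cite{Tib} proved that $\wth$ attains the minimax rate
$n^{-r/(2r+1)}$ when $f^{(r-1)}$ has bounded variation. Adaptive bounds were
obtained in \cite{GLCS} and \cite{OvdG}.

Much less is known about the error at a given point. For $r=1$, pointwise
limit laws are studied in \cite{MvdG} and pointwise error bounds in
\cite{ZC}. Chatterjee \cite{Cha} extends such bounds to higher orders, but
for a different estimator. For $r\ge2$ we know of no limit distribution for
$\wth$. The filter is nonlinear, so it has no equivalent kernel, and for
$r\ge2$ it does not preserve the order between data vectors.

The closest limit theorems concern estimation under shape constraints. They
are classical for monotone functions \cite{Bru}, and are due to Groeneboom,
Jongbloed and Wellner \cite{GJW1}, \cite{GJW2} for convex ones. For
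constraints of higher order, Balabdaoui and Wellner \cite{BW} obtained a
limit law conditionally on a conjecture about spline interpolation, which
serves to bound the gaps between knots.
\medskip

We find the limit distribution of $\wth$ for all $r$. There are three
regimes. For $\lambda$ of the minimax order $n^{r(2r-1)/(2r+1)}$, the limit
belongs, up to scale, to a one-parameter family of centered laws. For smaller
$\lambda$ it does not depend on $f$, which yields confidence intervals. For
larger $\lambda$, all the way up to $o(n^r)$, neither the rate nor the limit
depends on $\lambda$ at points where $f^{(r)}\ne0$.

We work with the problem dual to \eqref{TF}, see \cite{SDN}. The $r$-fold
cumulative sum of $\wth$ has the least energy $\sum(\Delta^rH_i)^2$ among all
sequences $H$, with suitable end conditions, that stay within distance
$\lambda$ of the $r$-fold cumulative sum of the data. We show that this
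problem is local, so that its solution can be replaced by a stationary one on
the whole line. For a quadratic penalty in place of the tube, such a
replacement is made in \cite{KL} by means of an explicit kernel. Here we use
two devices from elliptic regularity theory instead: an inequality of
Caccioppoli type \cite{Gia}, and an iteration from large scales down to small
ones, as in \cite{AL}.
\medskip

Section \ref{s:det} contains the deterministic part of the argument. The main
results, Theorem \ref{t:law} on the limit law and Theorem \ref{t:risk} on the
mean squared error, are proved in Section \ref{s:reg}. The proof of the basic
energy inequality is deferred to Section \ref{s:add}.

\section{Trend filtering: deterministic setting}\label{s:det}

The order $r$ is fixed throughout. Unless stated otherwise, $C$ and $c$
denote positive constants depending only on $r$.

\subsection{Filtering on a fixed interval}

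The functional \eqref{TF} is strictly convex. A vector $\wth$ is its
minimizer if and only if there exists $u\in\R^{n-r}$ such that
\begin{equation}\label{KKT}
   y-\wth=(\Delta^r)^\top u,\qquad |u_i|\le\lambda,\qquad
   u_i=\lambda\sgn\Delta^r\wth_i\ \text{ if }\Delta^r\wth_i\ne0 .
\end{equation}
We rewrite these conditions in a form that also makes sense in continuous
time.

Let $0\le\delta\le 1/(4r)$. If $\delta>0$, functions are defined on the grid
$\delta\Z$, the symbol $\int$ means $\delta\sum$, and
\[
   \nabla v(t):=\frac{v(t+\delta)-v(t)}{\delta},\qquad
   \nabla^* v(t):=\frac{v(t-\delta)-v(t)}{\delta}.
\]
If $\delta=0$, functions are defined on $\R$ and $\nabla=-\nabla^*=d/dt$. In
both cases the operators $D:=\nabla^r$ and $D^*:=(\nabla^*)^r$ are adjoint.
We write
\[
   \|v\|_R^2:=\int_{-R}^R v^2 .
\]

Let an \emph{input} $\zeta$, a \emph{drift} $a$ and a \emph{width}
$b\in(0,\infty]$ be given. We consider the following system for a pair
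$(e,w)$, in which $\nu:=De+a$:
\begin{equation}\label{S}
\begin{gathered}
   e=\zeta+D^*w,\qquad 0\le w\le 2b,\\
   w=0\ \text{ where }\nu>0,\qquad w=2b\ \text{ where }\nu<0 .
\end{gathered}
\end{equation}
For $\delta=0$ we require that $e$ be locally square integrable, $w$
continuous, and $\nu$ a locally finite signed measure. The equation is then
understood in the sense of distributions, and the second line means that
$\nu_+$ is carried by $\{w=0\}$ and $\nu_-$ by $\{w=2b\}$. In particular,
$\nu\ge0$ if $b=\infty$.

To pass from \eqref{KKT} to \eqref{S}, choose an index $i_0$, numbers
$m\ge4r$ and $q>0$, and any reference sequence $(p_i)$. For $t=(i-i_0)/m$ put
\begin{equation}\label{scale}
\begin{gathered}
   e(t)=q(\wth_i-p_i),\qquad \zeta(t)=q(y_i-p_i),\qquad
   w(t)=qm^{-r}(\lambda-u_i),\\
   a(t)=qm^r\Delta^rp_i,\qquad b=qm^{-r}\lambda .
\end{gathered}
\end{equation}
Then \eqref{S} holds with $\delta=1/m$ for $r<i\le n-r$. Reading
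\eqref{scale} backwards, we also see that for $\delta>0$ and $b<\infty$ the
system has a solution on every bounded interval.

All our estimates come from the next inequality, proved in
Section \ref{s:add}.

\begin{prop}\label{p:energy}
Let $R\ge1$. Suppose that $e,\phi,v$ are square integrable and satisfy
\[
   e=\phi+D^*v,\qquad v\,De\le\kappa-\mu\qquad\text{on }[-2R,2R],
\]
where $\kappa,\mu\ge0$. For $\delta=0$ we assume that $De,\kappa,\mu$ are
finite measures and $v$ is continuous. Then
\[
   \|e\|_R^2+\int_{-R}^R\mu\le
   C\Big(\|\phi\|_{2R}^2+R^{-2r}\|v\|_{2R}^2+\int_{-2R}^{2R}\kappa\Big).
\]
\end{prop}

\begin{cor}\label{c:comp}
Let $R\ge1$, and let $(e_1,w_1)$ and $(e_2,w_2)$ solve \eqref{S} on
$[-2R,2R]$ with the same $\zeta,a,b$. Then
\[
   \|e_1-e_2\|_R\le CR^{-r}\|w_1-w_2\|_{2R}.
\]
\end{cor}

\begin{proof}
Put $v=w_1-w_2$, so that $e_1-e_2=D^*v$. We have $v=-w_2\le0$ where
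$\nu_1>0$, and $v=2b-w_2\ge0$ where $\nu_1<0$. Hence $v\nu_1\le0$. Similarly,
$v\nu_2\ge0$. Therefore $v\,D(e_1-e_2)\le0$, and Proposition \ref{p:energy}
applies with $\phi=\kappa=\mu=0$.
\end{proof}

\begin{rem}
In the original variables this is a locality principle. Suppose that two data
vectors $y,y'$ agree on a window $|i-i_0|\le2L$ contained in $(r,n-r]$, where
$L\ge4r$. However much they differ elsewhere, their filters satisfy
\[
   \sum_{|i-i_0|\le L}(\wth_i-\wth_i')^2\le C\lambda^2L^{1-2r}.
\]
\end{rem}

\subsection{Rough inputs}

Our inputs will approach white noise, which is not square integrable. We
therefore move their rough part into $w$.

\begin{lem}\label{l:smooth}
Let $\ell>0$; if $\delta>0$, let $\ell$ be a multiple of $\delta$. There are
convolution operators $K_\ell$ and $\Omega_\ell$ such that
\begin{equation}\label{ident}
   I=K_\ell+D^*\Omega_\ell .
\end{equation}
For $0\le j\le r$, the kernels of $(\nabla^*)^jK_\ell$ and
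$(\nabla^*)^j\Omega_\ell$ are signed measures on $[0,r^2\ell]$ of total
variation at most $C\ell^{-j}$ and $C\ell^{r-j}$, respectively. If
$\ell=\delta$, then $\Omega_\ell=0$.
\end{lem}

\begin{proof}
Define
\[
   Av(t):=\frac1\ell\int_{0\le s<\ell}v(t-s),\qquad
   Qv(t):=-\int_{0\le s<\ell}\Big(1-\frac{s+\delta}{\ell}\Big)v(t-s).
\]
Then $\nabla^*Q=I-A$ and $\nabla^*Av(t)=(v(t-\ell)-v(t))/\ell$. The kernels
of $A$, $\nabla^*A$, $Q$, $\nabla^*Q$ are supported in $[0,\ell]$, and their
total variations are at most $1$, $2/\ell$, $\ell$, $2$. Take
\[
   K_\ell:=I-(I-A^r)^r,\qquad \Omega_\ell:=Q^r(I+A+\dots+A^{r-1})^r .
\]
Identity \eqref{ident} is immediate. The bounds follow because the polynomial
$K_\ell$ is divisible by $A^r$, while $\Omega_\ell$ contains the factor
$Q^r$. Finally, $Q=0$ if $\ell=\delta$.
\end{proof}

We will use \eqref{ident} in two ways. First, it gives
\begin{equation}\label{interp}
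   (\nabla^*)^jv=\big[(\nabla^*)^jK_\ell\big]v
   +\big[(\nabla^*)^j\Omega_\ell\big]D^*v ,\qquad 0\le j\le r,
\end{equation}
which bounds intermediate derivatives locally, in $L^1$ or $L^2$, in terms of
$v$ and $D^*v$. Second, consider an input
\[
   \zeta=\dot B+h,\qquad \dot B:=-\nabla^*B,
\]
where $B$ is continuous and $h$ is locally bounded. Then
\begin{equation}\label{split}
   \zeta=\phi+D^*\omega,\qquad
   \phi:=h+K_\ell\dot B,\qquad \omega:=\Omega_\ell\dot B .
\end{equation}
Let $\osc_\ell(t)$ be the oscillation of $B$ on $[t-r^2\ell,t]$. Since
$\nabla^*$ annihilates constants,
\begin{equation}\label{osc}
   |K_\ell\dot B(t)|\le C\ell^{-1}\osc_\ell(t),\qquad
   |\omega(t)|\le C\ell^{r-1}\osc_\ell(t).
\end{equation}

In the next two lemmas $R\ge1$, and $(e,w)$ solves \eqref{S} on $[-2R,2R]$
with the input \eqref{split}.

\begin{lem}\label{l:apriori}
If $|\omega|\le\rho\le b/2$ on $[-2R,2R]$, then
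\[
   \|e\|_R^2+\rho\int_{-R}^R|\nu|\le
   C\Big(\|\phi\|_{2R}^2+R^{-2r}\|w\|_{2R}^2+R\rho^2
   +\int_{-2R}^{2R}(\rho a_++ba_-)\Big),
\]
with the convention $\infty\cdot0=0$.
\end{lem}

\begin{proof}
Put $v=w+\omega-2\rho$. Then $e=\phi+D^*v$ and $-3\rho\le v\le2b$. Moreover,
$v\le-\rho$ where $\nu>0$, and $v\ge2b-3\rho\ge\rho$ where $\nu<0$. Thus
\[
   v\,De=v\nu-va\le-\rho|\nu|+3\rho a_++2ba_- ,
\]
and it remains to apply Proposition \ref{p:energy}.
\end{proof}

When $b$ is large, the bound $w\le2b$ is too weak. The following lemma
replaces it.

\begin{lem}\label{l:zeros}
There is $c_0=c_0(r)>0$ with the following property. Let $a>0$ be constant,
let $|\phi|+|\omega|\le N$ on $[-2R,2R]$, and let $1\le l\le R/r$. If
$\|e\|_{2R}<c_0\,a\,l^{r+1/2}$, then
\[
   \|w\|_{2R}\le Cl^r\big(\|e\|_{2R}+\sqrt R\,N\big).
\]
\end{lem}

\begin{proof}
Suppose that $w$ has no zero in an interval $J\subset[-2R,2R]$ of length $l$.
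Then $\nu\le0$ on $J$, that is, $De\le-a$. Take a smooth function $\psi\ge0$
supported in the middle half of $J$, with $\int\psi\ge cl$ and
$|\psi^{(r)}|\le Cl^{-r}$. Since $r\delta\le l/4$, the function $D^*\psi$ is
supported in $J$, and
\[
   c\,a\,l\le-\int\psi\,De=-\int e\,D^*\psi\le Cl^{1/2-r}\|e\|_{2R}.
\]
This contradicts our assumption if $c_0$ is small. Hence every such interval
contains a zero of $w$.

Now let $J\subset[-2R,2R]$ have length $2rl$, and put $v=w+\omega$. By
Taylor's formula, or by $r$-fold summation if $\delta>0$, there is a
polynomial $P$ of degree less than $r$ such that
\[
   \sup_J|v-P|\le Cl^{r-1/2}\|D^*v\|_{L^2(J)} .
\]
The interval $J$ contains $r$ zeros of $w$ at mutual distances at least $l$,
and $|v|\le N$ at these points. Lagrange's formula for $P$, together with
$D^*v=e-\phi$, yields
\[
   \sup_J|w|\le C\big(N+l^{r-1/2}\|e-\phi\|_{L^2(J)}\big).
\]
Square, multiply by $l$, and sum over a covering of $[-2R,2R]$ by such
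intervals with multiplicity at most two.
\end{proof}

\subsection{Filtering on long intervals}

\subsubsection{Heuristics}

Let the interval grow while the input on bounded sets converges. If $b$ stays
bounded, then by Corollary \ref{c:comp} the data at distance $R$ affect the
solution by at most $CbR^{1/2-r}$. We thus expect convergence to a unique
solution on the whole line.

If $b\to\infty$, a positive drift takes over the role of the width. A small
error forces the knots to be dense, by Lemma \ref{l:zeros}. Dense knots make
$w$ small, and then Lemma \ref{l:apriori} improves the error bound on an
interval of half the length. This cycle can be started at a scale somewhat
larger than $b^{1/(2r)}$, where the bound $w\le2b$ still suffices.

\subsubsection{Rigorous result}

Let $\BB$ be the separable Banach space of continuous functions $B$ on $\R$
with $B(t)=o(|t|^{3/4})$ as $|t|\to\infty$, with the norm
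$\sup_t|B(t)|(1+|t|)^{-3/4}$. Call $B\in\BB$ \emph{regular} if
\[
   \sup_{|t|\le R,\ |s|\le1}|B(t+s)-B(t)|=O(\log R),\qquad R\to\infty .
\]
Functions on a grid are identified with right-continuous step functions.

\begin{prop}\label{p:limit}
Let $a\ge0$ and $b\in(0,\infty]$ be constants, $(a,b)\ne(0,\infty)$, and let
$B$ be regular.

{\rm(i)} For $\delta=0$ and $\zeta=\dot B$, the system \eqref{S} has a
solution on $\R$ such that
\begin{equation}\label{growth}
   \|w\|_R=o(R^r),\qquad R\to\infty .
\end{equation}
Its component $e$ is unique and has a right-continuous version of locally
bounded variation, denoted by $\Psi_{a,b}(B)$. For $r\ge2$ this version is
locally Lipschitz.

{\rm(ii)} Let $(e_n,w_n)$ solve \eqref{S} on $[-L_n,L_n]$ with mesh
$\delta_n>0$, constant drift $a_n\ge0$, width $b_n<\infty$ and input
$\dot B_n+h_n$. Assume that
\[
   \delta_n\to0,\qquad a_n\to a,\qquad b_n\to b,\qquad
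   L_nb_n^{-1/(2r)}\to\infty,\qquad B_n\to B\ \text{ in }\BB,
\]
and that $|h_n(t)|\le\eps_n(1+|t|)^r$ on $[-L_n,L_n]$, where $\eps_n\to0$.
Then $e_n\to\Psi_{a,b}(B)$ in $L^2_{\rm loc}$ and at every continuity point
of the limit.
\end{prop}

\begin{proof}
Uniqueness follows from Corollary \ref{c:comp} and \eqref{growth} by letting
$R\to\infty$. Sequences as in (ii) exist: take $\delta_n=1/n$, $a_n=a$,
$b_n=\min(b,n)$, $L_n=n$, $B_n=B$ and $h_n=0$. It is therefore enough to show
that every such sequence has a subsequence converging, in the stated sense,
to a solution with the properties listed in (i).

We first show that, for every fixed $R$,
\begin{equation}\label{bounds}
   \limsup_{n\to\infty}
   \Big(\|e_n\|_R+\|w_n\|_R+\int_{-R}^R|\nu_n|\Big)<\infty .
\end{equation}

\emph{Step 1: bounds for $b<\infty$.}
Fix $R\ge1$. The functions $B_n$ are locally equicontinuous. By \eqref{osc},
there is $\ell_0\in(0,1]$ such that, for large $n$, any admissible
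$\ell\in[\ell_0/2,\ell_0]$ gives $|\omega_n|\le b/4$ on $[-2R,2R]$. The
corresponding functions $\phi_n$ are uniformly bounded there. Since
$w_n\le2b_n$, Lemma \ref{l:apriori} with $\rho=b/4$ gives \eqref{bounds}.
\medskip

\emph{Step 2: bounds for $b=\infty$.}
In the rest of the proof we use \eqref{split} with $\ell\in[1/2,1]$. Now
$a>0$, and constants may also depend on $a$. For any solution with constant
drift in $[a/2,2a]$, put
\[
   F(R):=R^{-r-1/2}\|e\|_R,\qquad
   N(R):=1+\sup_{|t|\le R}\big(|\phi(t)|+|\omega(t)|\big).
\]
Suppose that $N(2R)$ is at most half the width. Lemma \ref{l:apriori} with
$\rho=N(2R)$ gives
\begin{equation}\label{F1}
   F(R)\le CR^{-r}N(2R)+CR^{-2r-1/2}\|w\|_{2R}.
\end{equation}
Let $0<\gamma\le1/r$ and $\eps:=\frac14c_0a(\gamma/2)^{r+1/2}$. If
$R\ge1/\gamma$ and $F(2R)\le\eps$, then Lemma \ref{l:zeros} applies with
$l=\gamma R$. Inserting its conclusion into \eqref{F1}, we get
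$F(R)\le C\gamma^rF(2R)+CR^{-r}N(2R)$. Fix $\gamma$ such that
$C\gamma^r\le\frac12$. Then, for $R\ge1/\gamma$,
\begin{equation}\label{iter}
   F(2R)\le\eps\quad\Longrightarrow\quad
   F(R)\le\tfrac12F(2R)+CR^{-r}N(2R).
\end{equation}

We apply this to $(e_n,w_n)$. By \eqref{osc} and our assumptions, there is
$M$ independent of $n$ such that
\begin{equation}\label{Nn}
   N_n(R)\le M(R^{3/4}+\eps_nR^r),\qquad 1\le R\le L_n .
\end{equation}
Choose powers of two $R_n$ satisfying
\[
   R_nb_n^{-1/(2r)}\to\infty,\qquad 2R_n\le\min(L_n,b_n^{1/r}).
\]
Then $N_n(2R_n)=o(R_n^r)=o(b_n)$. Hence, for large $n$, the condition on the
width holds for all $R\le R_n$. From \eqref{F1} and $w_n\le2b_n$ we obtain
\[
   F_n(R_n)\le o(1)+Cb_nR_n^{-2r}\to0 .
\]
By \eqref{Nn}, there is $R_0\ge1/\gamma$ such that, for large $n$, the last
term in \eqref{iter} is at most $\eps/2$ whenever $R_0\le R\le R_n$. Downward
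induction now gives
\begin{equation}\label{Fsmall}
   F_n(R)\le\eps\qquad\text{for all powers of two }R\in[R_0,R_n].
\end{equation}
This bounds $\|e_n\|_R$ for fixed $R$. Lemma \ref{l:zeros} then bounds
$\|w_n\|_R$, and Lemma \ref{l:apriori} bounds $\int_{-R}^R|\nu_n|$. Thus
\eqref{bounds} holds again.
\medskip

\emph{Step 3: passage to the limit.}
All bounds in this step are local and uniform in large $n$. Note that
$D^*e_n$ is, up to sign, a shift of $De_n=\nu_n-a_n$. By \eqref{bounds} and
\eqref{interp}, the functions $e_n$ are bounded and have bounded variation.
If $r\ge2$, the same is true of $\nabla^*e_n$. Along a subsequence, $e_n$
therefore converges almost everywhere and in $L^2_{\rm loc}$ to a
right-continuous function $e$ of locally bounded variation. If $r\ge2$, the
convergence is locally uniform and $e$ is locally Lipschitz. The measures
$\nu_n$ converge vaguely to $\nu=e^{(r)}+a$.

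The functions $v_n=w_n+\omega_n$ and $D^*v_n=e_n-\phi_n$ are bounded in
$L^2$. By \eqref{interp}, so is $\nabla^*v_n$, and the $v_n$ are uniformly
H\"older on their grids. The functions $\omega_n=-[\nabla^*\Omega_\ell]B_n$
inherit equicontinuity from $B_n$. Hence, along a further subsequence, $w_n$
converges locally uniformly to a continuous function $w$ with $0\le w\le2b$.

For a smooth compactly supported $\psi$ we have
\[
   \int e_n\psi=\int\big(-B_n\nabla\psi+h_n\psi+w_nD\psi\big).
\]
In the limit this gives $e=\dot B+D^*w$. If $w(t)>0$, then $w_n>0$ in a fixed
neighborhood of $t$ for large $n$. There $\nu_n\le0$, and hence $\nu\le0$.
Likewise, $\nu_n\ge0$ and $\nu\ge0$ near any point where $w<2b$. So $(e,w)$
solves \eqref{S}.

For $r=1$, the last argument also shows that the functions $e_n(t)+a_nt$ are
eventually monotone on the grid near any given point. Consequently $e_n\to e$
at every continuity point of $e$.
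\medskip

\emph{Step 4: growth.}
For $b<\infty$, condition \eqref{growth} is trivial. Let $b=\infty$. By
\eqref{Fsmall}, the limit satisfies $F(R)\le\eps$ for all powers of two
$R\ge R_0$. It also satisfies \eqref{iter}, with $\delta=0$ and $h=0$, and
$N(R)=O(\log R)$ because $B$ is regular. Iterating \eqref{iter}, we find
\[
   F(R)\le C\sum_{j\ge0}2^{-j}(2^jR)^{-r}N(2^{j+1}R)=O(R^{-r}\log R).
\]
Thus $\|e\|_R=O(\sqrt R\log R)$. Fix $\alpha$ with
$\frac1{2r+1}<\alpha<\frac1{2r}$. For large $R$, Lemma \ref{l:zeros} applies
with $l=R^\alpha$ and yields
\[
   \|w\|_{2R}=O(R^{r\alpha+1/2}\log R)=o(R).
\]
This proves \eqref{growth}.
\end{proof}

\section{Application to regression}\label{s:reg}

\subsection{The limit process}

Let $W$ be a two-sided standard Brownian motion. Almost all its paths are
regular. For $a,b$ as in Proposition \ref{p:limit} we define
\[
   Z_{a,b}:=\Psi_{a,b}(W),
\]
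and for $a<0$ we put $Z_{a,b}:=-Z_{-a,b}$. This is a measurable process.
Indeed, the trend filter depends continuously on the data, so $\Psi_{a,b}$ is
a pointwise limit of continuous maps into $L^2_{\rm loc}$, and its values are
right-continuous functions.

\begin{prop}\label{p:Z}
The process $Z_{a,b}$ is stationary and almost surely continuous at $0$. For
every $s>0$,
\begin{equation}\label{selfsim}
   \sqrt s\,Z_{a,b}(0)\overset{d}{=}Z_{as^{r+1/2},\,bs^{1/2-r}}(0).
\end{equation}
The law of $Z_{a,b}(0)$ is nondegenerate, and has no atoms if $b<\infty$.
\end{prop}

\begin{proof}
We may assume that $a\ge0$. Write $Z=Z_{a,b}$. By uniqueness, $\Psi_{a,b}$
maps $W(\cdot+s)-W(s)$ to $Z(\cdot+s)$, which gives stationarity. Since $Z$
has at most countably many jumps, stationarity and Fubini's theorem give
continuity at $0$. Relation \eqref{selfsim} follows by replacing $e,w,W$ with
$s^{1/2}e(s\,\cdot)$, $s^{1/2-r}w(s\,\cdot)$ and $s^{-1/2}W(s\,\cdot)$.

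Let $b=\infty$. If $Z(0)$ were constant, then $Z$ would be a constant
function. This would give $\nu=a>0$ and $w\equiv0$, so that $W$ would be
linear, which is impossible.

Let $b<\infty$. Fix $\eta>0$, put $\tau=\eta R^{-1/2}$, and consider
\[
   \widetilde W(t):=W(t)+\tau\int_0^t{\bf1}_{[-2R,2R]}(s)\,ds,\qquad
   \widetilde Z:=\Psi_{a,b}(\widetilde W).
\]
By the Cameron--Martin formula and Pinsker's inequality, the total variation
distance between the laws of $W$ and $\widetilde W$ is at most $\eta$. On
$[-2R,2R]$, both $\widetilde Z$ and $Z+\tau$ solve \eqref{S} with input
$\dot W+\tau$. Let $T$ be uniform on $[-R,R]$ and independent of $W$.
Corollary \ref{c:comp} and Chebyshev's inequality give
\[
   \PP\big(|\widetilde Z(T)-Z(T)-\tau|\ge\tau\big)
   \le Cb^2R^{-2r}\tau^{-2}\to0,\qquad R\to\infty .
\]
Hence, for any $z\in\R$,
\begin{align*}
   \PP(Z(0)=z)&\le\PP\big(z<\widetilde Z(T)<z+2\tau\big)+o(1)\\
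   &\le\PP\big(z<Z(0)<z+2\tau\big)+\eta+o(1).
\end{align*}
Let $R\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Convergence in distribution}

We return to the model \eqref{model}, where $\sigma>0$ and the $\xi_i$ are
independent and identically distributed with mean $0$ and variance $1$. Let
$\wth$ be the trend filter with parameter $\lambda=\lambda_n$. Put
\[
   m_n^*:=(\sigma n^r)^{2/(2r+1)},\qquad
   \lambda_n^*:=\sigma(m_n^*)^{r-1/2}
   =\sigma(\sigma n^r)^{(2r-1)/(2r+1)} .
\]

\begin{thm}\label{t:law}
Let $x\in(0,1)$, and let $f:[0,1]\to\R$ be any function such that
\begin{equation}\label{Taylor}
   f(s)=P(s)+\frac{\beta}{r!}(s-x)^r+o(|s-x|^r),\qquad s\to x,
\end{equation}
where $P$ is a polynomial of degree less than $r$ with $P(x)=f(x)$. Write
$\widehat f_n(x):=\wth_{\lfloor nx\rfloor}$.

{\rm(a)} If $\lambda_n/\lambda_n^*\to b\in(0,\infty)$, then
\[
   (n/\sigma^2)^{r/(2r+1)}\big(\widehat f_n(x)-f(x)\big)
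   \overset{d}{\longrightarrow}Z_{\beta,b}(0).
\]

{\rm(b)} If $\lambda_n/\lambda_n^*\to\infty$, $\lambda_n=o(n^r)$ and
$\beta\ne0$, then
\[
   (n/\sigma^2)^{r/(2r+1)}\big(\widehat f_n(x)-f(x)\big)
   \overset{d}{\longrightarrow}
   \sgn(\beta)\,|\beta|^{1/(2r+1)}Z_{1,\infty}(0).
\]

{\rm(c)} If $\lambda_n/\lambda_n^*\to0$ and $\lambda_n\to\infty$, then
\[
   (\lambda_n/\sigma^{2r})^{1/(2r-1)}\big(\widehat f_n(x)-f(x)\big)
   \overset{d}{\longrightarrow}Z_{0,1}(0).
\]
\end{thm}

The limit in (c) depends only on $r$. It has no atoms by
Proposition \ref{p:Z}, so we obtain confidence intervals.

\begin{cor}
Let $0<\alpha<1$, and choose $z_\alpha$ such that
$\PP(|Z_{0,1}(0)|\le z_\alpha)=1-\alpha$. In case {\rm(c)}, for any
consistent estimator $\widehat\sigma$ of $\sigma$, the interval
\[
   \widehat f_n(x)\pm
   z_\alpha\,(\widehat\sigma^{2r}/\lambda_n)^{1/(2r-1)}
\]
covers $f(x)$ with probability tending to $1-\alpha$.
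\end{cor}

\begin{rem}
The range $1\ll\lambda_n\ll n^r$ cannot be enlarged. By \eqref{KKT},
$|\wth_i-y_i|\le2^r\lambda_n$, so a bounded $\lambda_n$ makes the filter
inconsistent for Gaussian errors. If $\liminf\lambda_n/n^r>0$ and $f(s)$ is a
sufficiently small nonzero multiple of $s^r$, then with probability tending
to one the least squares polynomial of degree $r-1$ satisfies \eqref{KKT}.
The filter is then inconsistent at all but finitely many points.
\end{rem}

\begin{rem}
For $b=\infty$, the system \eqref{S} is the one that appears in estimation
under shape constraints. When $r=1$, the function $Z_{a,\infty}(t)+at$ is the
slope of the greatest convex minorant of $W(t)+at^2/2$. When $r=2$, the
function $Z_{24,\infty}(t)+12t^2$ is the second derivative of the invelope of
\cite{GJW1}. For general $r$, compare \cite{BW}. Thus an oversmoothed trend
filter behaves as though the sign of $f^{(r)}$ were known.
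\end{rem}

\begin{proof}[Proof of Theorem \ref{t:law}]
Replacing $y$ with $-y$ if necessary, we may assume that $\beta\ge0$. Put
$m=m_n^*$ in cases (a) and (b), and $m=(\lambda_n/\sigma)^{2/(2r-1)}$ in case
(c). In all cases $m\to\infty$ and $m=o(n)$; in case (c) also $m=o(m_n^*)$.
Use \eqref{scale} with
\[
   i_0=\lfloor nx\rfloor,\qquad q=\sqrt m/\sigma,\qquad
   p_i=P(i/n)+\frac\beta{r!}(i/n-x)^r .
\]
We obtain a solution $(e_n,w_n)$ of \eqref{S} with
\[
   a_n=\beta\,(m/m_n^*)^{r+1/2},\qquad b_n=\lambda_nm^{1/2-r}/\sigma .
\]
In the three cases, $(a_n,b_n)$ tends to $(\beta,b)$, $(\beta,\infty)$ and
$(0,1)$, respectively.

We have $b_n(m/n)^{2r}\to0$. This is clear in cases (a) and (c), while in
case (b) this quantity equals $\lambda_n/n^r$. Hence we can choose $L_n$ with
\[
   L_nb_n^{-1/(2r)}\to\infty,\qquad L_nm/n\to0 .
\]
The range $|t|\le L_n$ corresponds to design points $i/n$ tending uniformly
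to $x$, so \eqref{S} holds there for large $n$.

Extend $(\xi_i)$ to an i.i.d.\ sequence indexed by $\Z$. Let $B_n$ be the
piecewise linear function such that $B_n(0)=0$ and
\[
   B_n(k/m)-B_n((k-1)/m)=m^{-1/2}\xi_{i_0+k},\qquad k\in\Z .
\]
The input in \eqref{S} is $\dot B_n+h_n$, where $h_n(t)=q(f(i/n)-p_i)$. Since
\[
   |i/n-x|\le(1+|t|)\,m/n,\qquad q(m/n)^r=(m/m_n^*)^{r+1/2}\le1
\]
for large $n$, assumption \eqref{Taylor} gives $|h_n(t)|\le\eps_n(1+|t|)^r$
on $[-L_n,L_n]$ with $\eps_n\to0$.

Next, $B_n\to W$ in distribution in $\BB$. On bounded intervals this is
Donsker's theorem. For the tails, Kolmogorov's maximal inequality on dyadic
intervals gives, for $T\ge1$ and $\eta>0$,
\[
   \PP\Big(\sup_{|t|\ge T}|t|^{-3/4}|B_n(t)|>\eta\Big)
   \le C\eta^{-2}\sum_{j\ge0}(2^jT)^{-1/2}\le C\eta^{-2}T^{-1/2}.
\]

The function $B_n$ determines all the errors, and hence determines $e_n$. By
Skorokhod's representation theorem we may assume that $B_n\to W$ almost
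surely in $\BB$. Let $(a,b)$ denote the limit of $(a_n,b_n)$.
Propositions \ref{p:limit} and \ref{p:Z} then give, almost surely,
\begin{equation}\label{conv}
   e_n\to Z_{a,b}\ \text{ in }L^2_{\rm loc},\qquad e_n(0)\to Z_{a,b}(0).
\end{equation}
Finally, $p_{i_0}=f(x)+O(1/n)$ and $q=o(n)$, so that
\[
   e_n(0)=q\big(\widehat f_n(x)-f(x)\big)+o(1).
\]
In each case $q$ is the normalizing factor stated in the theorem. The form of
the limit in (b) follows from \eqref{selfsim}.
\end{proof}

\subsection{Convergence of the mean squared error}

We now identify the constant in the rate of \cite{MvdG} and \cite{Tib}, for
each function of the natural smoothness class. Put
\[
   V(a,b):=\E Z_{a,b}(0)^2 .
\]

\begin{thm}\label{t:risk}
Assume that $\xi_1$ has finite moments of all orders and that
$\lambda_n/\lambda_n^*\to b\in(0,\infty)$. Let $f$ be right-continuous, and
let its distributional derivative $f^{(r)}$ be a finite signed measure on
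$(0,1)$ whose absolutely continuous part has density $\beta$. Then, for every
closed interval $J\subset(0,1)$,
\[
   \lim_{n\to\infty}\Big(\frac n{\sigma^2}\Big)^{\frac{2r}{2r+1}}\,
   \frac1n\sum_{i/n\in J}\E\big(\wth_i-f(i/n)\big)^2
   =\int_JV(\beta(x),b)\,dx<\infty .
\]
\end{thm}

In particular, the singular part of $f^{(r)}$, which includes the jumps of
$f^{(r-1)}$, does not affect the leading term.

\begin{proof}
Let $m=m_n^*$, $b_n=\lambda_n/\lambda_n^*$ and
\[
   X_n(x):=\sigma^{-2}\sum_{|i-\lfloor nx\rfloor|\le m}
   \big(\wth_i-f(i/n)\big)^2 .
\]
It is enough to show that, for every $J$,
\begin{equation}\label{goal}
   \int_J\E X_n(x)\,dx\to2\int_JV(\beta(x),b)\,dx<\infty .
\end{equation}
Indeed, each index $i$ contributes to $X_n(x)$ for $x$ in an interval of
length $(2\lfloor m\rfloor+1)/n$ containing $i/n$, and
$m/\sigma^2=(n/\sigma^2)^{2r/(2r+1)}$. The theorem follows by applying
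\eqref{goal} to intervals slightly smaller and slightly larger than $J$.

The function $f^{(r-1)}$ has bounded variation, so \eqref{Taylor} holds for
almost every $x$, with coefficient $\beta(x)$. For such $x$, relation
\eqref{conv} and the convergence $h_n\to0$ give
\begin{equation}\label{Xconv}
   X_n(x)\overset{d}{\longrightarrow}X(x):=\int_{-1}^1Z_{\beta(x),b}(t)^2dt,
   \qquad \E X(x)=2V(\beta(x),b).
\end{equation}
It remains to control the large values of $X_n$.

Use \eqref{scale} with $i_0=\lfloor nx\rfloor$, $q=\sqrt m/\sigma$ and, this
time, $p_i=f(i/n)$. Then $X_n(x)=\|e\|_1^2$, the input is $\dot B_n$, and the
drift is $a(t)=n^r\Delta^rp_i$. Recall that
\[
   \Delta^rp_i=n^{1-r}\int M_r(ns-i)\,f^{(r)}(ds),
\]
where $M_r$ is the $r$-fold convolution of ${\bf1}_{(0,1]}$. This function is
nonnegative, is supported in $[0,r]$, and its integer translates sum to one.
Hence, for large $n$ and all $x\in J$,
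\[
   \int_{-2}^2a_\pm\le T_n^\pm(x)
   :=\frac nm\,f^{(r)}_\pm\Big(\Big[x-\frac{3m}n,\,x+\frac{3m}n\Big]\Big).
\]
Let $\|f^{(r)}\|$ denote the total variation norm. We have
$\int_\R(T_n^++T_n^-)\,dx=6\|f^{(r)}\|$, and the measures $(T_n^+-T_n^-)\,dx$
converge weakly to $6f^{(r)}$. Since this norm is weakly lower
semicontinuous,
\begin{equation}\label{min}
   2\int_\R\min(T_n^+,T_n^-)\,dx
   =6\|f^{(r)}\|-\int_\R|T_n^+-T_n^-|\,dx\to0 .
\end{equation}

Fix $\rho\in(0,b/4]$. Among the numbers $2^j/m\le1$, $j\ge0$, let $\ell$ be
the largest one such that $|\Omega_\ell\dot B_n|\le\rho$ on $[-2,2]$. It
exists because $\Omega_{1/m}=0$. For $1/m\le s\le1$ and $k\ge2$, the
inequalities of Doob and Marcinkiewicz--Zygmund, applied to $O(1/s)$
intervals of length $O(s)$, give
\[
   \E\sup_{|t|\le2}\osc_s(t)^k\le C_k\,s^{k/2-1},
\]
where $C_k$ depends only on $r$, $k$ and the law of $\xi_1$. By \eqref{osc},
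it follows that $\PP(\ell<s)\le C_k'\rho^{-k}s^{k/2-1}$ for each
$s=2^j/m\le1$. Thus every moment of $1/\ell$ is bounded uniformly in $n$ and
$x$. By \eqref{osc} again, so is every moment of $\sup_{|t|\le2}|\phi(t)|$,
where $\phi=K_\ell\dot B_n$.

Apply Lemma \ref{l:apriori} with $R=1$. Replacing $y$ with $-y$ interchanges
$T_n^+$ and $T_n^-$ and does not change $X_n$. We obtain
\[
   X_n(x)\le Y_n(x)+C\rho\,(T_n^++T_n^-)(x)+Cb_n\min(T_n^+,T_n^-)(x),
\]
where $\E Y_n(x)^2\le M_\rho$ with $M_\rho$ independent of $n$ and $x$.
Together with \eqref{min}, this shows that for every $H>0$
\[
   \limsup_{n\to\infty}\int_J\E(X_n(x)-H)_+\,dx
   \le\frac{M_\rho}H+C\rho\,\|f^{(r)}\| .
\]
On the other hand, by \eqref{Xconv} and bounded convergence,
\[
   \int_J\E\min(X_n(x),H)\,dx\to\int_J\E\min(X(x),H)\,dx .
\]
These two relations show that the left side of \eqref{goal} is bounded.
Letting $H\to\infty$ and then $\rho\to0$, we arrive at \eqref{goal}.
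\end{proof}

\begin{cor}
For all $a\in\R$ and $b<\infty$ we have $V(a,b)<\infty$ and
$\E Z_{a,b}(0)=0$. Thus the limit laws in Theorem {\rm\ref{t:law}(a)} and
{\rm(c)} are centered.
\end{cor}

\begin{proof}
We may assume that $a\ge0$. Finiteness follows from Theorem \ref{t:risk} with
$f(s)=as^r/r!$. Let $\psi$ be smooth and compactly supported with
$\int\psi=1$, and put $\psi_R(t)=R^{-1}\psi(t/R)$. By \eqref{S},
\[
   \int Z_{a,b}\,\psi_R=-\int W\psi_R'+\int w\,\psi_R^{(r)} .
\]
The left side has mean $\E Z_{a,b}(0)$, and the first term on the right has
mean zero. The last term is at most $2bR^{-r}\int|\psi^{(r)}|$ in absolute
value. Let $R\to\infty$.
\end{proof}

\section{Addendum: Proof of Proposition \ref{p:energy}}\label{s:add}

\begin{proof}
Let $\Gamma^2$ denote the expression in brackets on the right side of the
required inequality. Put $G=D^*v$ and $S=3R/2$. For $s\in[R,S)$ let
\[
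   d:=(S-s)/8,\qquad s':=s+4d=(S+s)/2 .
\]
Take a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-s,s]$,
supported in $[-s-d,s+d]$, and such that $|\chi^{(j)}|\le Cd^{-j}$ for
$j\le r$. By the Leibniz rule, $D^*(\chi v)=\chi G+\Lambda$, where
\[
   \Lambda(t)=\sum_{j=0}^{r-1}\binom rj\,(\nabla^*)^{r-j}\chi(t)\cdot
   (\nabla^*)^jv\big(t-(r-j)\delta\big).
\]
Integration or summation by parts gives
\[
   \int\chi(\kappa-\mu)\ge\int\chi v\,De=\int e\,D^*(\chi v)
   =\int(\phi+G)(\chi G+\Lambda).
\]
For $\delta=0$ this is justified by mollifying $\chi v$, which is continuous
and has $r$ derivatives in $L^2$. Consequently,
\begin{equation}\label{test}
   \|G\|_s^2+\int_{-s}^s\mu\le
   \Gamma^2+\int\chi|\phi G|+\int(|\phi|+|G|)\,|\Lambda| .
\end{equation}

Let $0<\tau\le1/r^2$, and let $C_\tau$ denote constants depending on $r$ and
$\tau$. We claim that
\begin{equation}\label{absorb}
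   \|G\|_s^2+\int_{-s}^s\mu\le
   C\tau\|G\|_{s'}^2+C_\tau(R/d)^{2r}\Gamma^2 .
\end{equation}

Suppose first that $\tau d\ge\delta$. Then $r\delta\le d$. So $\Lambda$ is
supported in $[-s-2d,s+2d]$ and involves the functions $(\nabla^*)^jv$ only
on this interval. Choose an admissible $\ell\in[\tau d/2,\tau d]$. Since
$r^2\ell\le d$, formula \eqref{interp} yields
\[
   \|(\nabla^*)^jv\|_{s+2d}\le
   C\ell^{r-j}\|G\|_{s'}+C\ell^{-j}\|v\|_{2R}.
\]
Therefore
\[
   \|\Lambda\|_{s'}\le C\tau\|G\|_{s'}+C_\tau(R/d)^r\Gamma .
\]
Now \eqref{absorb} follows from \eqref{test} by the inequalities of
Cauchy--Schwarz and Young.

Suppose next that $\tau d<\delta$. Since $S+2r\delta\le2R$, the definition of
$\nabla^*$ gives
\[
   \|(\nabla^*)^jv\|_{S+r\delta}\le C\delta^{-j}\|v\|_{2R}
   \le C_\tau d^{-j}\|v\|_{2R},\qquad 0\le j\le r .
\]
Both $\|G\|_{S+r\delta}$ and $\|\Lambda\|_{S+r\delta}$ are then at most
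$C_\tau(R/d)^r\Gamma$, and \eqref{absorb} again follows from \eqref{test}.

Finally, consider the finite quantity
\[
   U:=\sup_{R\le s<S}\Big(\frac{S-s}R\Big)^{2r}\|G\|_s^2 .
\]
Multiply \eqref{absorb} by $((S-s)/R)^{2r}$ and use $S-s=2(S-s')=8d$. We get
\[
   U\le C\,4^r\tau\,U+C_\tau\Gamma^2 .
\]
Choosing $\tau$ small, depending only on $r$, we conclude that
$U\le C\Gamma^2$. Inequality \eqref{absorb} with $s=R$ now gives
$\|G\|_R^2+\int_{-R}^R\mu\le C\Gamma^2$. Since $e=\phi+G$, the proposition
follows.
\end{proof}

\section{Concluding remark}

We have treated interior points of an equispaced design. Boundary points,
irregular designs, and the case $\beta=0$ with $\lambda_n\gg\lambda_n^*$ are
not covered. The limit laws are characterized by \eqref{S}, and by
Proposition \ref{p:limit} they can be approximated by filtering simulated
noise. We have no closed formula for them when $r\ge2$. It would be
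interesting to find one even for the constant $V(0,1)$, whose analogue for
$r=1$ is the energy of the Brownian taut string studied in \cite{LS}.

\end{document}
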